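# A computer-free proof that there are 76 lattice 3-polytopes with six lattice points and width greater than one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Lattice polytopes are considered up to affine automorphisms of $\mathbb Z^3$. The *size* of a polytope is its number of lattice points. Its *width* is the least length of its image under a non-constant integer functional. It is *dps* (distinct pair-sum) if $a+b=c+d$ implies $\{a,b\}=\{c,d\}$ for its lattice points.

**Theorem (Blanco–Santos [BS1]).** *There are exactly 76 lattice 3-polytopes of size six and width greater than one. Of these, 74 have width two and two have width three. Respectively 44 and 1 of them are dps.*

**Previous work.** The proof in [BS1] starts from the classification in size five [BS2] and sorts the 55 oriented matroids of six points into eight cases. It obtains 53 of the 76 polytopes by computer searches, the largest of which runs over up to 13,824 gluings of two tetrahedra. The enumeration for larger sizes in [BS3] uses size six as its base case and does not reprove it. The polytopes with interior points also occur in the much larger computer classifications [K2, BK]. I know of no earlier proof by hand.

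**What is new.** We prove the whole theorem by hand, including existence, inequivalence, the widths and the dps count. We sort the polytopes by the number of lattice points that lie on no edge. After two short reductions, this number is one or two.

- If it is one, the polytope is a union of two tetrahedra along a triangle. Convexity of this union is three linear inequalities, and we solve them.
- If it is two, the polytope is a tetrahedron. We form the $2\times2$ minors of the barycentric coordinates of the two points. In the generic case three of these minors equal 1, and the Plücker relation leaves five possibilities for the others.

No list of oriented matroids and no search over gluings is needed. We quote three classical results, stated in Section 2. All three are also inputs to [BS1], and all have proofs by hand. We assume nothing from [BS1, BS2].

**Borrowed ideas.** Deleting a vertex to reach size five is the basic tool of [BS1]. Lemmas 1 and 2 are known [BS2], and the proof of Lemma 1 follows the idea used there. Lemma 3 is case A of [BS1], and the projection in Lemma 4 also appears in [BS1]. In toric language, the two constructions of Section 4.2 are the Kawamata blow-up and the $(1,a,b)$ weighted blow-up; compare [P, §10] and [BBK]. No toric geometry is used.

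## 2. Four and five points

Volumes are normalized so that a unimodular simplex has volume 1. *Height* means lattice distance from a lattice plane, and $X,Y,Z$ are the coordinate functionals.

A finite set $B\subset\mathbb Z^3$ is *closed* if $\operatorname{conv}(B)\cap\mathbb Z^3=B$. Deleting a vertex from a closed set leaves a closed set. A simplex is *empty* if its vertex set is closed. An empty triangle is unimodular in its plane, so the volume of a tetrahedron over it equals the height of the apex.

Five points spanning $\mathbb R^3$ have one affine dependence up to scale. We scale it so that each coefficient is, up to sign, the volume of the other four points, and call it their *relation*.

A functional of width one is constant on any polygon in $P$ that has a lattice point in its relative interior. This gives our lower bound for widths.

> **(∗)** $P$ has width at least two if it has an interior lattice point, or if it contains such a polygon and a point at height at least 2 over it.

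A *centred tetrahedron* is a lattice tetrahedron of size five whose fifth point, the *centre*, lies on no edge. With the centre at $0$, its relation reads $\sum\lambda_iv_i=0$. The *weight* $\lambda_i\ge0$ is the volume spanned by $0$ and the facet opposite $v_i$.

These are the three quoted results.

**White's theorem** ([W]; see also [MS]). *A lattice tetrahedron $\operatorname{conv}(0,v_1,v_2,v_3)$ of volume $q$ is empty if and only if $\mathbb Z^3$ is generated by the $v_i$ and a point $\frac1q\sum a_iv_i$, where the $a_i$ are units modulo $q$ and two of them sum to $0$ modulo $q$.*

The condition does not depend on the choice of the extra generator. After reordering the $v_i$, we may take this generator to be
$$w=\frac{av_1+(q-a)v_2+v_3}{q},\qquad 0\le a<q,\quad\gcd(a,q)=1.\tag{1}$$
Then every lattice point $\sum\xi_iv_i$ has $\xi_1+\xi_2\in\mathbb Z$, and if one $\xi_i$ is an integer, all are.

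**Howe's theorem** [S]. *A lattice 3-polytope whose only lattice points are its vertices has width one.*

**Terminal tetrahedra** ([K1]; by hand in [R, Theorem 7]). *There are exactly eight centred tetrahedra with interior centre. Their weights are the quadruples without a zero in the list $\mathcal W$ below. For weights $(5,5,5,5)$ and a suitable order of the vertices, the lattice is generated by the $v_i$ and $\frac15(v_1+2v_2+3v_3+4v_4)$.*

$$\begin{aligned}\mathcal W:\quad&(0,1,1,1),\ (1,1,1,1),\ (1,1,1,2),\ (1,1,2,3),\ (1,2,3,5),\\&(1,3,4,5),\ (2,3,5,7),\ (3,4,5,7),\qquad(0,3,3,3),\ (5,5,5,5).\end{aligned}$$

Membership in $\mathcal W$ is always meant up to order.

**Lemma 1.** *Let $B$ consist of five lattice points spanning $\mathbb R^3$.*

*(a) Suppose its relation is $\lambda p+\mu x=c_1v_1+c_2v_2+c_3v_3$, with $\lambda,\mu>0$, all $c_i\ge0$, and at least two $c_i>0$. Then $B$ is closed if and only if, for some coprime $a,b\ge0$, we have $\{\lambda,\mu\}=\{1,a+b\}$ and $(c_1,c_2,c_3)$ is a permutation of $(1,a,b)$.*

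*(b) Suppose three points of $B$ are collinear. Then $B$ is closed if and only if these three are consecutive, the other two span a primitive segment, and some integer functional is $0$ on the three and $1$ on the other two.*

*Proof.* The conditions are sufficient, because they make $B$ a union of two closed sets in adjacent lattice planes. In (a), $B$ is equivalent to $\{0,e_1,e_2,e_3,(a,b,1)\}$.

Now let $B$ be closed. In (b) the relation has the same form as in (a), with only one $c_i>0$, so we treat both parts together. Assume $\lambda\ge\mu$ and $x=0$. Apply (1) to the empty tetrahedron $\operatorname{conv}(0,v_1,v_2,v_3)$, of volume $q=\lambda$. The coordinates $\xi_i=c_i/\lambda$ of $p$ are nonnegative, with sum $1+\mu/\lambda\in(1,2]$. Let $f=\xi_1+\xi_2$.

If $f(p)=0$, then $p=2v_3$ and (b) holds with $f$.

If $f(p)=1$, then $pv_1v_2$ is an empty triangle in the plane $f=1$, and $v_3$ has height one over it. So $\mu=1$, $c_3=1$ and $c_1+c_2=\lambda$. By (1), $c_1$ is a unit modulo $\lambda$. This is (a).

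If $f(p)=2$, then $p$ is $v_1+v_2$, $2v_1$ or $2v_2$. For $\lambda=1$ we may reorder the $v_i$ freely and reach an earlier case. Let $\lambda\ge2$. Then $p\neq v_1+v_2$, since otherwise $w\in\operatorname{conv}B$. So by symmetry $p=2v_1$. Now $w\in\operatorname{conv}B$ unless $a=1$ in (1). When $a=1$ we may exchange $v_1$ and $v_3$ and reach the first case. ∎

**Lemma 2.** *A centred tetrahedron has weights in $\mathcal W$ and is determined by them. If $u_1+u_2+u_3=0$ and $\{0,p,u_1,u_2,u_3\}$ has a relation with weights $(0,3,3,3)$, then this set is closed if and only if*
$$p\equiv u_i-u_j\pmod{3\mathbb Z^3}\quad\text{for some }i\ne j.\tag{2}$$

*Proof.* We need only treat a centre $0$ lying in a facet $u_1u_2u_3$. It cuts the facet into three unimodular triangles, so it is the centroid. The weights are then $(0,h,h,h)$, where $h$ is the height of the apex $p$. For $h=1$ there is exactly one such tetrahedron, so let $h>1$.

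Write a lattice point at height one as $\frac1h(p+\sum a_iu_i)$ with $a_i\in\mathbb Z$. Apply White's theorem to the three tetrahedra $\operatorname{conv}(0,u_i,u_j,p)$. They are all empty exactly when the differences of the $a_i$ are units modulo $h$ and, for each $\{i,j,k\}=\{1,2,3\}$,
$$a_k-1\in\{a_i,a_j\}\quad\text{or}\quad 2a_k=a_i+a_j\qquad\text{in }\mathbb Z/h.$$
The $a_i$ are distinct modulo $h$, so $h\ge3$.

Suppose $h>3$. The second alternative holds for at most one $k$, since two instances give $3(a_k-a_l)=0$. So the first holds twice, and the residues are $a,a+1,a+2$. But then neither alternative holds for $a_k=a$.

For $h=3$ the conditions just say that the $a_i$ are distinct. This is (2), and it determines the lattice. ∎

We record three consequences.

- For the first eight entries of $\mathcal W$ the weights are coprime, so the five points generate the lattice. Hence any five lattice points with such a relation are closed, and every permutation of the vertices that preserves weights is a lattice symmetry.
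- For the last two entries, symmetries are still transitive on vertices of equal weight. For $(0,3,3,3)$, use $u_1-u_2\equiv u_2-u_3\equiv u_3-u_1 \pmod 3$. A model is $(u_1,u_2,u_3,p)=(e_1,\,e_2,\,-e_1-e_2,\,(1,2,3))$. For $(5,5,5,5)$, multiply the indices by 2 modulo 5.
- Every centred tetrahedron with centre $0$ has a nonzero integer linear functional with values in $[-1,1]$. For the first eight, use two equal weights or an identity $\lambda_i+\lambda_j=\lambda_k$. For the last two, use $X$ and the vertex values $(1,-1,-1,1)$, respectively.

## 3. Two reductions

From now on $P$ has size six and width greater than one, and $A=P\cap\mathbb Z^3$.

**Lemma 3.** *Exactly two such $P$ have five coplanar lattice points. Both have width two, and neither is dps.*

*Proof.* Here $P$ is a pyramid over a polygon $G$ of size five, with apex $p$ at height $h\ge2$. Two lattice points of $G$ agree modulo 2, so $G$ contains a set $S$ of three consecutive points on a line $L$.

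Let $u$ be a lattice point of $G$ nearest to $L$ on one side. Then $S\cup\{u,p\}$ is closed. Lemma 1(b) gives an integer functional $f_u$ that is $0$ on $L$ and $1$ at $u$ and $p$. Since the width exceeds one, the fifth point $u'$ of $G$ has $f_u(u')\notin\{0,1\}$.

If $f_u(u')\ge2$, Pick's formula for the triangle $\operatorname{conv}(S,u')$ forces $f_u(u')=2$, with $u$ in its interior. Then $u'$ agrees modulo 2 with a point of $S$, and $u$ is their midpoint. In that case replace $L$ by the line through these three points.

So we may assume that $u$ and $u'$ lie on opposite sides of $L$. Now $f_u+f_{u'}$ vanishes on $G$ and equals 2 at $p$, so $h=2$. In suitable coordinates on the plane $Z=0$, the points of $G$ are
$$(0,0),\ (0,\pm1),\ (1,0),\ (-1,k),\qquad 0\le k\le3,$$
where $k\le3$ because $(0,2)\notin G$.

The middle slice $\frac12(p+G)$ is free of lattice points exactly when $p$ differs modulo 2 from all five points. This means $k\in\{0,2\}$ and, after a shear, $p=(1,1,2)$. The two polytopes have five and four vertices. They have width two by (∗), and they contain three collinear points. ∎

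**Assume from now on that no five points of $A$ are coplanar.** Call a point of $A$ *free* if it lies on no edge of $P$.

**Lemma 4.** *$P$ has a free point.*

*Proof.* Suppose not. By Howe's theorem some edge $E$ contains three lattice points, and by our assumption it contains no more. Let $u_1,u_2,u_3$ be the other points of $A$.

If one $u_i$ is not a vertex, it lies on the edge joining the other two, since otherwise five points are coplanar. Delete an end of this edge. The functional from Lemma 1(b) then gives $P$ width one.

So all $u_k$ are vertices. Deleting $u_k$ gives an integer functional $f_k$ that is $0$ on $E$ and $1$ at the other two $u_i$. Project along $E$, sending $E$ to the origin. The images $\bar u_i$ are pairwise independent and lie in an open half-plane. After renumbering, $c_2\bar u_2=c_1\bar u_1+c_3\bar u_3$ with all $c_i>0$ and $c_1\ge c_3$.

If $c_1\ge c_2$, the integer $f_1(u_1)=(c_2-c_3)/c_1$ lies in $(-1,1)$. Otherwise the integer $f_2(u_2)=(c_1+c_3)/c_2$ lies in $(0,2)$. Either way $P$ has width one, a contradiction. ∎

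Since $P$ has at least four vertices, it has one or two free points.

## 4. One free point

Put the free point at $0$. The other five points form a triangular bipyramid, a quadrangular pyramid, or a tetrahedron with a point on an edge. In each case they can be named $v_1,v_2,v_3,p,p'$ so that
$$P=\operatorname{conv}(F,p)\cup\operatorname{conv}(F,p'),\qquad F=\operatorname{conv}(v_1,v_2,v_3).$$
Here $p$ and $p'$ lie strictly on opposite sides of $F$, and the segment $pp'$ meets $F$. Conversely, every such union is convex. This *splitting* is unique, except that a quadrangular pyramid has two.

An edge of $F$ that is not an edge of $P$ lies in a facet containing four of the five points. So $0$ lies on no edge of either tetrahedron.

### 4.1. The free point lies in $F$: 6 polytopes

Both halves are centred, so the heights of $p$ and $p'$ are 1 or 3. Take $(v_1,v_2,v_3)=(e_1,e_2,-e_1-e_2)$. A lattice point $m$ in the plane of $F$ is uniquely $\sum c_iv_i$ with integers $c_i$ of minimum $0$. It lies in $kF$ exactly when $\sum c_i\le k$.

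- *Heights 1, 1.* The segment meets $F$ when $m=p+p'\in2F$. Take $p=e_3$. Up to symmetry, $m$ is $0$, $v_1$, $2v_1$ or $v_1+v_2$.
- *Heights 1, 3.* We need $m=3p+p'\in4F$. By (2) the $c_i$ are distinct modulo 3, so they are $0,1,2$. Up to symmetry, $p=e_3$ and $p'=(1,2,-3)$.
- *Heights 3, 3.* We need $m=p+p'\in2F$. By (2), $3$ divides $\sum c_i$, so $m=0$. Thus $p=-p'=(1,2,3)$.

All six polytopes have size six by Lemma 2. They have $0$ in the interior, and $Z$ or $X$ gives width two. When the heights are equal, $p+p'$ is a sum of two points of $\{0,v_1,v_2,v_3\}$, so $P$ is not dps. The remaining polytope is dps, as comparing the $Z$-coordinates of sums shows.

### 4.2. The free point does not lie in $F$: 40 polytopes

Write $v_4=p'$ and assume $0\in T=\operatorname{conv}(F,v_4)$. Then $T$ is centred, with weights $\lambda_i$, volume $N=\sum\lambda_i$, and $\lambda_4>0$. The closed set $A\setminus\{v_4\}$ has relation
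$$\lambda_4\,p+d\cdot0=c_1v_1+c_2v_2+c_3v_3,\qquad d=c_1+c_2+c_3-\lambda_4>0.$$
The first three barycentric coordinates of $p$ with respect to $T$ are $(c_i-d\lambda_i/N)/\lambda_4$. So the segment $pv_4$ meets $F$ exactly when
$$Nc_i\ge d\lambda_i\qquad(i=1,2,3).\tag{3}$$
All $c_i$ are positive, since $c_i=\lambda_i=0$ would give five coplanar points. By Lemma 1(a), for some coprime $a,b\ge1$,
$$c=(c_1,c_2,c_3)\text{ is a permutation of }(1,a,b),\qquad\{\lambda_4,d\}=\{1,a+b\}.\tag{4}$$
Conversely, a centred $T$ and a lattice point $p$ satisfying (3) and (4) give a polytope of size six.

**The dps test.** An equality violating dps must involve both $p$ and $v_4$, since the relations of $A\setminus\{p\}$ and $A\setminus\{v_4\}$ are not of that form. The signed heights of $p$, $0$, $v_4$ over $F$ are $-d$, $\lambda_4$, $N$. So $p$ and $v_4$ are the unique lowest and highest points, and they must be on the same side of the equality. Hence $P$ fails to be dps exactly when
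$$p+v_4\text{ is a sum of two (possibly equal) points of }\{0,v_1,v_2,v_3\}.\tag{5}$$

**Case $\lambda_4\ge2$.** Here $d=1$, so the coordinates of $p$ in the basis $v_1,v_2,v_3$ are positive with sum $1+1/\lambda_4$. The only such lattice point is the point $w$ of (1), and it satisfies (3) and (4).

We therefore get one polytope for each entry of $\mathcal W$ and each distinct weight $\lambda_4\ge2$ in it. In the order of $\mathcal W$, the count is
$$0+0+1+2+3+3+4+4+1+1=19.$$
An integer linear functional with $|f|\le1$ on $T$ has $|f(p)|\le1+1/\lambda_4<2$. Together with (∗), this shows that all 19 have width two.

Comparing heights, (5) requires $N-1=2\lambda_4$. This happens only for the largest weights of $(1,1,1,2)$, $(1,1,2,3)$ and $(1,2,3,5)$. In those cases $-v_4$ has positive coordinates with sum $1+1/\lambda_4$, so $p=-v_4$ and (5) holds. Thus **16 of the 19 are dps**.

**Case $\lambda_4=1$.** Take $v_i=e_i$ for $i\le3$, and order $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ increasingly. Then $v_4=-\lambda$ and $p=c$.

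Let $\lambda=(0,1,1)$. If $c_1=1$, then $X$ gives width one. Otherwise $c_2$ or $c_3$ is 1, so (3) gives $d\le3$ and $c=(2,1,1)$.

For the other five values of $\lambda$, we may assume $c_1=1$ after permuting equal weights. If this were impossible, we would have $c_1\ge2$ and $c_j=1$ for some $\lambda_j>\lambda_1$. Then $d\le N/\lambda_j<4$, so $c=(2,1,1)$, and (3) gives $N\ge3\lambda_3$. This is false for the four nonconstant $\lambda$.

So $c=(1,a,d-a)$, where $a/d$ is a reduced fraction, and (3) says
$$d\le\frac N{\lambda_1},\qquad\frac{\lambda_2}N\le\frac ad\le1-\frac{\lambda_3}N.$$
The table lists the solutions up to permuting equal weights.

| $\lambda$ | bound on $d$ | range of $a/d$ | $p=c$ |
|---|---|---|---|
| (0,1,1) | | | (2,1,1) |
| (1,1,1) | 4 | [1/4, 3/4] | (1,1,1), (1,1,2), (1,1,3) |
| (1,1,2) | 5 | [1/5, 3/5] | **(1,1,1)**, (1,1,2), (1,1,3), (1,1,4), (1,2,3), (1,3,2) |
| (1,2,3) | 7 | [2/7, 4/7] | **(1,1,1)**, **(1,1,2)**, (1,2,3), (1,2,5), (1,3,4), (1,4,3) |
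| (2,3,5) | 5 | [3/11, 6/11] | **(1,1,1)**, **(1,1,2)**, **(1,2,3)** |
| (3,4,5) | 4 | [4/13, 8/13] | **(1,1,1)**, **(1,1,2)** |

These 21 polytopes have width two: use (∗), with $X$ in the first four rows and $X-Y$ in the last two.

The entries of $p+v_4=c-\lambda$ sum to $d+2-N\le2$. So (5) holds exactly when $c\ge\lambda$ coordinatewise. Thus **8 of the 21 are dps**, namely those in bold.

### 4.3. Inequivalence

The splittings listed above are pairwise inequivalent, so only a quadrangular pyramid could have been listed twice. A pyramid arises when $pp'$ meets the relative interior of an edge of $F$.

In Section 4.1 this is the case $m=v_1+v_2$. In Section 4.2 it means that exactly one of the inequalities (3) is an equality. This occurs only for $\lambda=(1,1,2)$, $c=(1,2,3)$ and for $\lambda=(1,2,3)$, $c=(1,3,4)$. The three volumes are 6, 10 and 14, so nothing is repeated.

The polytopes of Lemma 3 have neither an interior lattice point nor a unimodular tetrahedron. Every polytope in this section has one or the other.

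## 5. Two free points

Now $P=\operatorname{conv}(v_1,\dots,v_4)$ is a tetrahedron of volume $N$, with free points
$$x=\frac1N\sum x_iv_i,\qquad y=\frac1N\sum y_iv_i,\qquad\sum x_i=\sum y_i=N.$$
The $x_i$ and $y_i$ are volumes of lattice tetrahedra, hence nonnegative integers. No pair $(x_i,y_i)$ is zero, since no five points are coplanar.

Number the vertices so that the slopes $y_i/x_i\in[0,\infty]$ are nondecreasing, and put
$$d_{ij}=\frac{x_iy_j-x_jy_i}{N}\ge0\qquad(i<j).$$
This is the volume of $A\setminus\{v_i,v_j\}$. We have $d_{14}>0$ because $x\ne y$, and the Plücker relation reads
$$d_{13}d_{24}=d_{12}d_{34}+d_{14}d_{23}.\tag{6}$$
Eliminating $v_i$ gives the relation of the closed set $A\setminus\{v_i\}$:
$$\begin{aligned}
x_1y&=y_1x+d_{12}v_2+d_{13}v_3+d_{14}v_4,&&(R_1)\\
x_2y+d_{12}v_1&=y_2x+d_{23}v_3+d_{24}v_4,&&(R_2)\\
y_3x+d_{34}v_4&=x_3y+d_{13}v_1+d_{23}v_2,&&(R_3)\\
y_4x&=x_4y+d_{14}v_1+d_{24}v_2+d_{34}v_3.&&(R_4)
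\end{aligned}$$

Conversely, $A$ is closed if these four subsets are, because $P$ is covered by the pyramids with apex $x$ over its facets. The setting is symmetric under *reversal*, which exchanges $x\leftrightarrow y$ and $i\leftrightarrow5-i$.

If $y_1>0$ then $y$ is interior, and if $x_4>0$ then $x$ is interior. One of these holds in every solution below, so all solutions have width at least two.

### 5.1. The case $d_{13}d_{24}=0$: 8 polytopes

By reversal, assume $d_{13}=0$, so that $d_{12}=d_{23}=0$. By $(R_1)$, $y$ lies between $x$ and $v_4$. Taking $x=0$, we get $v_4=2y$, so $P$ is not dps.

By $(R_4)$, $T=\operatorname{conv}(v_1,v_2,v_3,y)$ is centred, with weights $(\lambda_1,\lambda_2,\lambda_3;\alpha)$ and all $\lambda_i>0$. These weights determine $P$ and are determined by it.

For $\{i,j,k\}=\{1,2,3\}$, let $f_k$ be the linear functional with $f_k(y)=0$ and $f_k(v_i)=f_k(v_j)=1$. By Lemma 1(b), $A$ is closed exactly when all three $f_k$ are integer functionals.

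Since $f_k(v_k)=-(\lambda_i+\lambda_j)/\lambda_k$, the numbers $\lambda_k/(\lambda_1+\lambda_2+\lambda_3)$ must be three unit fractions with sum 1. So, in increasing order, $(\lambda_1,\lambda_2,\lambda_3)$ is proportional to $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$. This condition suffices when the vertices of $T$ generate the lattice, and gives seven polytopes:
$$(1,1,1;\ \alpha=0,1,2),\qquad(1,1,2;\ \alpha=1,3),\qquad(1,2,3;\ \alpha=1,5).$$
They have width two. For the first three, use the functional with values $(1,-1,0,0)$ on $v_1,v_2,v_3,y$. For the others, use $f_3$.

For $(5,5,5;5)$, the value of $f_3$ at $\frac15(v_1+2v_2+3v_3+4y)$ is $-3/5$, so this case does not occur.

For $(3,3,3;0)$, each $f_k$ is an integer at the extra generator $\frac13(y-v_1+v_2)$. This gives the eighth polytope,
$$\operatorname{conv}\bigl(e_1,\ e_2,\ -e_1-e_2,\ (2,4,6)\bigr).$$
It has width at most three, by $X$. Suppose an integer functional $f$ has values in $[-1,1]$ on it. Then $f(y)=0$, as $y$ is interior. If $f(x)=\pm1$, then $f$ is constant on the plane $Z=0$, so $3$ divides $f(y)-f(x)$, which is false. So $f$ is linear. Now $y\equiv v_1-v_2\equiv v_2-v_3\pmod3$ forces $f(v_1)=f(v_2)=f(v_3)$, whence $f=0$. The width is therefore three.

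### 5.2. The case $d_{13}d_{24}>0$: 20 polytopes

**Lemma 5.** *One of the following holds, and likewise after reversal.*

- *$d_{12}=1$, $d_{23}>0$, and $1\in\{d_{23},d_{24}\}$.*
- *$d_{12}=0$, the point $y$ is the centroid of $x,v_3,v_4$, and both $y_1=d_{13}=d_{14}$ and $y_2=d_{23}=d_{24}$ lie in $\{1,3\}$.*

*Proof.* Suppose $d_{12}>0$. Since $x_1<N$, we have $d_{12}\le x_1y_2/N<y_2$. Hence $y_2\ge2$ and $x_2=y_2-d_{12}+d_{23}+d_{24}\ge2$. Lemma 1(a), applied to $(R_2)$, now gives the first alternative.

Suppose $d_{12}=0$. The first two slopes are equal, so $d_{23}>0$. They are nonzero because $y$ is free. So $(R_1)$ and $(R_2)$ describe centred tetrahedra with a zero weight, and Lemma 2 applies. ∎

Thus each $(R_i)$ either involves five points or is the relation of a centred tetrahedron. An equality violating dps involves at most four points and omits some $v_i$, so it would be proportional to $(R_i)$. This is impossible, so **all polytopes in this subsection are dps**.

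Put $r=d_{13}$, $s=d_{24}$ and $m=x_3$. When $d_{23}=d_{34}=1$, the points $x,y,v_1,v_4$ form an affine lattice basis. Then $(R_2)$ and $(R_3)$ give coordinates
$$x=0,\quad y=e_3,\quad v_1=e_1,\quad v_4=e_2,\quad v_2=(-r,1,-m),\quad v_3=(d_{12},-s,x_2).\tag{7}$$
Up to reversal there are three subcases, distinguished by the number of vanishing minors.

**(i) $d_{12}=d_{34}=1$: 14 polytopes.** Here $d_{23}=1$, since otherwise Lemma 5 gives $r=s=1$, contradicting (6). So $t:=d_{14}=rs-1$. By reversal, assume $r\le s$.

Put $n=y_2$, so that $x_2=n+s$. The relations $(R_4)$ and $(R_1)$ have weights
$$(\alpha,t,s,1)\quad\text{and}\quad(\beta,t,r,1),\qquad\alpha=x_4=s(m-1)-n,\quad\beta=y_1=r(n-1)-m.$$
The formulas for $\alpha$ and $\beta$ come from the third coordinates in (7). Solving them gives
$$m=\frac{r\alpha+\beta+r(s+1)}{t},\qquad n=s(m-1)-\alpha.$$

Both quadruples lie in $\mathcal W$. Hence $1\le t\le5$, and $t\le3$ if $r=1$. This leaves five pairs $(r,s)$. For each, read $\alpha$ and $\beta$ from $\mathcal W$ and keep the choices that make $m$ an integer.

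| $(r,s)$ | $t$ | $\alpha$ | $\beta$ | integer solutions $(m,n)$ |
|---|---|---|---|---|
| (1,2) | 1 | 1, 3 | 0, 1, 2 | (4,5), (5,7), (6,9), (6,7), (7,9), (8,11) |
| (1,3) | 2 | 1, 5 | 1, 3 | (3,5), (4,8), (5,7), (6,10) |
| (1,4) | 3 | 5 | 2 | (4,7) |
| (2,2) | 3 | 1, 5 | 1, 5 | (3,3), (7,7) |
| (2,3) | 5 | 2, 4 | 3 | (3,4) |

All 14 solutions give closed sets. Lemma 2 applies to $(R_1)$ and $(R_4)$. Lemma 1(a) applies to $(R_2)$ and $(R_3)$, because $\gcd(n,s)=\gcd(m,r)=1$. The polytopes are inequivalent, since $(r,s,m,n)$ is an invariant up to the reversal $(s,r,n,m)$.

For $r=1$ the functional $X$ gives width two, and for $r=s=2$ so does $X+Y$. The last polytope is
$$\operatorname{conv}\bigl(e_1,\ e_2,\ (-2,1,-3),\ (1,-3,7)\bigr).$$
It has width at most three, by $X+Y$. An integer functional with values in $[-1,1]$ on it vanishes at the interior points $0$ and $e_3$, so it is $aX+bY$. The bounds $|a|,|a-3b|,|b-2a|\le1$ force $a=b=0$. The width is therefore three.

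**(ii) $d_{12}=0$, $d_{34}=1$: 4 polytopes.** By the reversed Lemma 5, $1\in\{d_{13},d_{23}\}$. Since $v_1$ and $v_2$ have equal slopes, we may exchange them and assume $d_{23}=1$. Then $s=1$, $v_3=(0,-1,3)$, and $d_{14}=r\in\{1,3\}$.

By (7), the weights of $(R_4)$ are $(m-3,r,1,1)$. They lie in $\mathcal W$ exactly for
$$(r,m)=(1,3),\ (1,4),\ (1,5),\ (3,5).$$
All four sets are closed. Lemma 1(a) applies to $(R_3)$ since $\gcd(m,r)=1$, and Lemma 2 applies to the other relations. For $r=3$, the relation $(R_1)$ needs (2), which holds because $v_2-y=(-3,1,-6)\equiv v_4-x\pmod 3$. The volumes $9,11,13,19$ are distinct, and $Y$ gives width two.

**(iii) $d_{12}=d_{34}=0$: 2 polytopes.** By Lemma 5, $x$ is the centroid of $y,v_1,v_2$, and $y$ is the centroid of $x,v_3,v_4$. All four relations have weights $(0,h,h,h)$ for a single $h\in\{1,3\}$. By Lemma 2, after possibly exchanging $v_1$ and $v_2$, we may take
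$$x=0,\quad(v_1,y,v_2)=(e_1,e_2,-e_1-e_2),\quad v_3=e_3\text{ or }(1,2,3),\quad v_4=3e_2-v_3.$$
Both sets are closed. For $h=3$, all four instances of (2) follow from
$$v_3-x\equiv x-v_4\equiv v_1-y\equiv y-v_2\pmod3.$$
The two polytopes are distinguished by $h$, and $X$ gives width two.

## 6. The count

| Case | Polytopes | Width three | dps |
|---|---|---|---|
| Five coplanar points (Lemma 3) | 2 | 0 | 0 |
| One free point, in $F$ (§4.1) | 6 | 0 | 1 |
| One free point, not in $F$ (§4.2) | 19 + 21 | 0 | 16 + 8 |
| Two free points, $d_{13}d_{24}=0$ (§5.1) | 8 | 1 | 0 |
| Two free points, $d_{13}d_{24}>0$ (§5.2) | 14 + 4 + 2 | 1 | 20 |
| **Total** | **76** | **2** | **45** |

The other 74 polytopes have width two. Of the two of width three, the one in Section 5.2 is dps and the one in Section 5.1 is not. Hence 44 polytopes of width two and one of width three are dps. This proves the theorem. ∎

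## References

[BK] G. Balletti, A. M. Kasprzyk, *Three-dimensional lattice polytopes with two interior lattice points*, arXiv:1612.08918.

[BS1] M. Blanco, F. Santos, *Lattice 3-polytopes with six lattice points*, arXiv:1501.01055.

[BS2] M. Blanco, F. Santos, *Lattice 3-polytopes with few lattice points*, arXiv:1409.6701.

[BS3] M. Blanco, F. Santos, *Enumeration of lattice 3-polytopes by their number of lattice points*, arXiv:1601.02577.

[BBK] G. Brown, J. Buczyński, A. Kasprzyk, *Toric Sarkisov links of toric Fano varieties*, arXiv:2207.08278.

[K1] A. M. Kasprzyk, *Toric Fano three-folds with terminal singularities*, Tohoku Math. J. 58 (2006), 101–121.

[K2] A. M. Kasprzyk, *Canonical toric Fano threefolds*, arXiv:0806.2604.

[MS] D. R. Morrison, G. Stevens, *Terminal quotient singularities in dimensions three and four*, Proc. Amer. Math. Soc. 90 (1984), 15–20.

[P] Yu. Prokhorov, *Q-Fano threefolds of large Fano index, I*, arXiv:0812.1695.

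[R] B. Reznick, *Clean lattice tetrahedra*, arXiv:math/0606227.

[S] H. E. Scarf, *Integral polyhedra in three space*, Math. Oper. Res. 10 (1985), 403–438.

[W] G. K. White, *Lattice tetrahedra*, Canad. J. Math. 16 (1964), 389–396.
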